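\documentclass[aps,prb,reprint,amssymb,amsmath]{revtex4-1}

\begin{document}

\title{Weak antilocalization in HgTe quantum well at arbitrary Berry phase, block mixing and disorder range}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The interference correction to the conductivity of a HgTe quantum well is calculated to leading order in $1/k_Fl$ without the diffusion approximation. The Berry phase, the angular dependence of the scattering, and the ratio of the block mixing to the scattering rate are all arbitrary. For Rashba mixing, or for mixing by bulk inversion asymmetry, the magnetoconductivity reduces to a $3\times3$ continued fraction. Three general results follow. First, no block mixing can raise the correction above $(G_0/2)\{\ln(\tau_\phi/\tau)+\ln[\min(\tau_\phi,\tau_*)/\tau]\}+O(G_0)$, where $G_0=e^2/2\pi^2\hbar$, $\tau_\phi$ and $\tau$ are the dephasing and transport times, and $\tau_*$ is an explicit time that does not depend on the mixing. This limit is attained. Second, the magnetoconductivity never exceeds in magnitude that of ordinary weak localization. A dephasing time fitted with prefactor $\alpha$ can therefore exceed the true one by at most a factor $|\alpha|^{-1/2}$. Third, for smooth disorder and unmixed blocks the correction vanishes at all fields and temperatures when the Berry phase is $\pi/2$ or $3\pi/2$.
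\end{abstract}

\maketitle

\section{Introduction}

Electrons in a HgTe quantum well form two blocks of massive Dirac fermions related by time reversal.\cite{BHZ} Their Berry phase changes with the density and the well width, and inversion asymmetry mixes the blocks. Both features affect the interference correction $\delta\sigma$.

Minkov \emph{et al.}\cite{Minkov12} measured this correction in wells with inverted spectrum. They described it by $\delta\sigma=-\alpha G_0\ln(\tau_\phi/\tau)$ and by the Hikami-Larkin-Nagaoka curve.\cite{HLN} The prefactor $\alpha$ drifted from $-1/2$ towards $-1$, which was ascribed on qualitative grounds to two independent chiral branches. The fitted $\tau_\phi$ did not depend on the conductivity, and at low conductivity it was five to ten times longer than in ordinary systems. Whether this is an artifact of an unsuitable line shape was left open.\cite{Minkov12,Minkov13}

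The existing theories cover separate limits. The Dirac mass is known to suppress antilocalization and to turn it into localization.\cite{Tkachov,Lu} Ostrovsky, Gornyi, and Mirlin\cite{OGM} classified the regimes by symmetry and gave logarithmic formulas near the band bottom and in the almost linear part of the spectrum. Numerical results were obtained in Ref.~\onlinecite{Krueckl12}. The closest work is by Gornyi, Kachorovskii, and Ostrovsky,\cite{GKO,GKMO} who went beyond the diffusion approximation for white-noise disorder and unmixed blocks, and then added weak mixing. Strong spin splitting has been treated beyond that approximation for short-range disorder in bands without a Dirac mass.\cite{Golub,Glazov,GGK} Real wells lie outside these limits: their Berry phase is intermediate, their mixing is estimated to be comparable with $1/\tau$,\cite{OGM} and their disorder need not be short-ranged.

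In this work we remove the three restrictions together. We obtain the line shape, Eq.~(\ref{line}), and prove a sharp upper limit on the antilocalization that holds for every mixing, Eq.~(\ref{ceiling}). We also bound the overestimate of the dephasing time in the standard fit, Eq.~(\ref{fit}), and find an exact antisymmetry in the Berry phase for smooth disorder, Eq.~(\ref{dual}). The derivation builds on the closed-path picture of weak localization\cite{CS,Zduniak,Sawada} and on the treatment of nonbackscattering processes in Ref.~\onlinecite{DKG}.

\section{Model}
\label{sec:model}

We put $\hbar=1$. The Fermi circle has radius $k_F$, velocity $v$, and density of states $\nu$ per block. A point on it has the direction ${\bf e}=(\cos\varphi,\sin\varphi)$. In the basis $E1+$, $H1+$, $E1-$, $H1-$ the two conduction-band states are\cite{BHZ,GKO}
\begin{align}
u_{\rm I}&=(\sqrt{1-\rho},\ \sqrt\rho\,e^{-i\varphi},\ 0,\ 0)^T,\nonumber\\
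u_{\rm II}&=(0,\ 0,\ \sqrt{1-\rho},\ -\sqrt\rho\,e^{i\varphi})^T,
\end{align}
where $\rho=(1-c)/2$ and
\begin{equation}
c=\frac{{\cal M}+{\cal B}k_F^2}{\sqrt{{\cal A}^2k_F^2+({\cal M}+{\cal B}k_F^2)^2}} .
\end{equation}
Here ${\cal M}$, ${\cal A}$, and ${\cal B}$ are the usual band parameters. Let $u(\varphi)$ be the matrix with columns $u_{\rm I}$ and $u_{\rm II}$. For $\theta=\varphi-\varphi'$,
\begin{align}
u^\dagger(\varphi)u(\varphi')&=|o(\theta)|\,e^{i\beta(\theta)\sigma_z},\nonumber\\
o(\theta)&=1-\rho+\rho e^{i\theta}\equiv|o|e^{i\beta}.
\label{overlap}
\end{align}
The Berry phase is $\gamma=2\pi\beta'(0)=\pi(1-c)$. Except in explicit examples we use only that $|o|$ is even and $\beta$ is odd in $\theta$. The general results therefore hold for an axially symmetric model with any number of bands.

Block mixing adds the term $\frac12{\bf\Omega}(\varphi)\cdot\boldsymbol\sigma$. Time reversal requires ${\bf\Omega}(\varphi+\pi)=-{\bf\Omega}(\varphi)$, and otherwise this function is arbitrary. The two main mechanisms\cite{OGM} give
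\begin{equation}
\Omega_x-i\Omega_y=\Omega e^{ip\varphi},\qquad \Omega_z=0 .
\label{harm}
\end{equation}
The Rashba term has $p=-1$. The $k$-independent term $\Delta_0$ due to bulk inversion asymmetry (BIA) has $p=+1$ and $\Omega=2\Delta_0\sqrt{1-c^2}$.

The disorder is a Gaussian random potential $V$ with correlation length $\xi$ and isotropic power spectrum ${\cal W}(q)$. The scattering rate through the angle $\theta$ is
\begin{equation}
w=w_0|o|^2,\qquad w_0=2\pi\nu\,{\cal W}\big(2k_F|\sin\tfrac\theta2|\big),
\end{equation}
where $w_0(\theta)$ is assumed smooth and positive. With $\langle\dots\rangle=\int d\theta/2\pi\dots$ we define
\begin{equation}
1/\tau_0=\langle w\rangle,\qquad 1/\tau=\langle w(1-\cos\theta)\rangle ,
\end{equation}
and $l=v\tau$, $D=vl/2$, $b=B/B_{tr}=2|e|Bl^2$. Dephasing multiplies the contribution of a path of duration $t$ by $e^{-t/\tau_\phi}$.

All results refer to the limit $k_Fl\to\infty$ at fixed $\tau w(\theta)$, $\Omega\tau$, $\tau/\tau_\phi$, and $b$. In practice this means
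\begin{equation}
v\tau_0\gg k_F\xi^2,\qquad \Omega\ll E_F,\qquad \Omega\xi/v\ll1 .
\label{valid}
\end{equation}
Cyclotron bending and Zeeman splitting drop out in this limit. Constants denoted by $C$, or implied by $O(\dots)$, may depend on the shape of $\tau w(\theta)$. They never depend on ${\bf\Omega}$ or $\tau_\phi$.

\section{Results and discussion}

\subsection{Sum over closed paths}
\label{sec:paths}

For $k_Fr\gg1$ the averaged propagator along ${\bf r}=r{\bf e}(\varphi)$ is
\begin{align}
G^R&=f(r)\,u(\varphi)\,e^{-i{\bf\Omega}(\varphi)\cdot\boldsymbol\sigma\,r/2v}\,u^\dagger(\varphi),\nonumber\\
f(r)&=-i\sqrt{\nu/vr}\;e^{ik_Fr-i\pi/4-r/2v\tau_0},
\label{green}
\end{align}
times the Aharonov-Bohm factor. By Eq.~(\ref{overlap}), each collision rotates the doublet unitarily, and so does each flight. The self-energy and the ladder-dressed velocity $(\tau/\tau_0)v{\bf e}$ are thus proportional to the unit matrix, and $G^RG^A=i\tau_0(G^R-G^A)$. In real space $G^R$ carries the momentum $k_F{\bf e}$, whereas $G^A$ carries $-k_F{\bf e}$. A velocity vertex together with its two propagators therefore equals
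\begin{equation}
il\,{\bf e}\,(G^R+G^A).
\label{vertex}
\end{equation}

We insert Eq.~(\ref{vertex}) into the Kubo formula
\[
\sigma=\frac{e^2}{4\pi}\sum_i{\rm tr}(v_iG^Rv_iG^A),
\]
where tr is the trace per unit area. The interference correction consists of the maximally crossed diagrams and the two nonbackscattering sets.\cite{DKG} Each diagram is an integral over closed polygons with $s\ge3$ vertices. The diagrams with $s\le2$ enclose no area and are counted in the Drude term.

Choose one vertex as the base. Let the sides have the directions $\varphi_1,\dots,\varphi_s$ and the flight times $t_1,\dots,t_s$. Let $Y^{R}$ and $Y^A$ be the products of propagators and potentials around the polygon, with the base potential omitted. We keep the terms in which the phases $k_Fr$ cancel.

In a maximally crossed diagram both velocity vertices lie on the same side. One supplies $G^R$ and the other $G^A$, in two possible ways, which gives $-2l^2\,{\rm Tr}(VY^RVY^A)$. In a nonbackscattering diagram they lie on the two sides that meet at the base. Each of the two sets then gives $-l^2\,{\bf e}_1\cdot{\bf e}_s\,{\rm Tr}(VY^RVY^A)$. The total contribution of the polygon is
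\begin{equation}
-\pi G_0l^2(1+{\bf e}_1\cdot{\bf e}_s)\,{\rm Tr}(VY^RVY^A).
\label{three}
\end{equation}

Write $Y^R\propto u(\varphi_s)U_0u^\dagger(\varphi_1)$ with $U_0\in SU(2)$. Reversing the path reverses the order of the rotations and inverts each of them, because ${\bf\Omega}$ and $\beta$ are odd. Since $Y^A$ is the adjoint of the reversed amplitude, $Y^A\propto u(\varphi_s+\pi)U_0u^\dagger(\varphi_1+\pi)$. Define
\[
\theta_j=\varphi_{j+1}-\varphi_j\quad(j<s),\qquad\theta_s=\varphi_1+\pi-\varphi_s .
\]
Both overlaps at the base correspond to the angle $\theta_s$. The trace in Eq.~(\ref{three}) is therefore proportional to $|o(\theta_s)|^2\,{\rm Tr}\,U^2$, where
\begin{equation}
U=\prod_{j=s}^{1}e^{i\beta(\theta_j)\sigma_z}\,e^{-i{\bf\Omega}(\varphi_j)\cdot\boldsymbol\sigma\,t_j/2}.
\label{U}
\end{equation}
On disorder averaging, each side together with the vertex that ends it contributes ${\cal W}|o|^2|f|^2d^2r=w\,e^{-t_j/\tau_0}dt_j\,d\varphi_j/2\pi$. Hence
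\begin{equation}
\delta\sigma(B)=-G_0\int d{\cal P}\;\chi\cos(2eBS),\qquad\chi=\tfrac12{\rm Tr}\,U^2 .
\label{loops}
\end{equation}
Here $S$ is the algebraic area of the polygon, and
\begin{align}
d{\cal P}={}&2\pi l^2(1-\cos\theta_s)\,\delta\Big(\sum_jvt_j{\bf e}_j\Big)e^{-t/\tau_\phi}\nonumber\\
&\times\prod_{j=1}^sw(\theta_j)\,e^{-t_j/\tau_0}\,dt_j\frac{d\varphi_j}{2\pi},
\label{measure}
\end{align}
with $t=\sum_jt_j$ and summation over $s\ge3$. The sine of the magnetic phase cancels, since reversal changes the sign of $S$ and preserves $\chi$ and $d{\cal P}$.

The measure $d{\cal P}$ is nonnegative and does not depend on ${\bf\Omega}$. Because $U\in SU(2)$, the factor $\chi$ is real and $|\chi|\le1$.

\subsection{Magnetoconductivity at arbitrary field}
\label{sec:line}

The quantity ${\rm Tr}\,U^2$ equals the trace of $U$ in the spin-1 representation minus one. This splits Eq.~(\ref{loops}) into a triplet and a singlet. In the triplet, the sum over polygons is the expansion in collisions of $X(t)=e^{-tL}$, where
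\begin{equation}
L=K+iH,\qquad H=v\,{\bf e}\cdot\hat{\bf q}+{\bf\Omega}(\varphi)\cdot\hat{\bf S}.
\label{L}
\end{equation}
Here $\hat{\bf q}$ is the kinetic momentum for charge $2e$, and $\hat{\bf S}$ are the spin-1 matrices. The collision operator is $K=1/\tau_0-W$, where $W$ has the kernel $w\,e^{2i\beta\hat S_z}$.

The base vertex is represented by $P\Lambda$. The operator $P$ shifts $\varphi$ by $\pi$, and $\Lambda$ has the kernel $w(1-\cos\theta)e^{2i\beta\hat S_z}$. On the states $e^{im\varphi}$ with $\hat S_z=\mu$, the operators are diagonal: $P=(-1)^m$ and
\begin{align}
K_{m\mu}&=\langle w\,[1-\cos(m\theta-2\mu\beta)]\rangle\ge0,\nonumber\\
\Lambda_{m\mu}&=\langle w\,(1-\cos\theta)\cos(m\theta-2\mu\beta)\rangle\nonumber\\
&=\tfrac12(K_{m+1,\mu}+K_{m-1,\mu})-K_{m\mu}.
\label{KL}
\end{align}
The singlet is obtained by keeping only $\mu=0$ and putting ${\bf\Omega}=0$. Thus, for any ${\bf\Omega}(\varphi)$,
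\begin{align}
\delta\sigma&=-G_0\int_0^\infty\alpha(t)\,e^{-t/\tau_\phi}\frac{dt}{t},\qquad\alpha=\frac{\alpha_3-\alpha_1}{2},\nonumber\\
\alpha_{3,1}(t)&=2\pi l^2t\;{\rm tr}\,[P\Lambda X(t)]_{3,1}.
\label{running}
\end{align}
The labels 3 and 1 denote the triplet and the singlet. The terms of $X$ with fewer than two collisions are omitted. The function $\alpha(t)$ is the prefactor contributed by loops of duration $t$.

For the mixing (\ref{harm}) the problem can be solved explicitly. Introduce the Landau index $N$ and its ladder operators $a$, $a^\dagger$. Since $\delta\sigma$ is even in $B$, we may choose the direction of the field so that
\[
\tau v\,{\bf e}\cdot\hat{\bf q}=\sqrt{b/2}\,(e^{i\varphi}a+e^{-i\varphi}a^\dagger).
\]
The mixing term conserves $j=m-p\mu$ and acts as $\Omega\hat S_x$ at fixed $j$. The flight term connects $(N,j)$ with $(N-1,j+1)$. The operator $\tau(L+1/\tau_\phi)$ therefore splits into chains with fixed $N+j$. The links of a chain are $i\sqrt{bN/2}$, and its sites carry the matrices
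\begin{equation}
A_j=\tau\big[1/\tau_\phi+{\rm diag}_\mu K_{j+p\mu,\mu}+i\Omega\hat S_x\big].
\end{equation}
Eliminating the sites on either side of $(N,j)$ gives the diagonal block of the inverse operator:
\begin{align}
g_{Nj}&=(A_j+\Sigma^-_{Nj}+\Sigma^+_{Nj})^{-1},\nonumber\\
\Sigma^-_{Nj}&=\tfrac12bN\,(A_{j+1}+\Sigma^-_{N-1,j+1})^{-1},\qquad\Sigma^-_{0j}=0,\nonumber\\
\Sigma^+_{Nj}&=\tfrac12b(N+1)\,(A_{j-1}+\Sigma^+_{N+1,j-1})^{-1}.
\label{cf}
\end{align}
The infinite fraction converges because the Hermitian part of each chain is at least $\tau/\tau_\phi$ and the links grow only as $\sqrt N$.

To remove the terms with fewer than two collisions, replace $W$ by $zW$ in $K$ and define $\tilde g=g|_{z=1}-g|_{z=0}-\partial_zg|_{z=0}$. Each Landau level holds $b/2\pi l^2$ states per unit area, so
\begin{equation}
\delta\sigma(b)=-\frac{G_0b}{2}\sum_{N=0}^\infty\sum_{j=-\infty}^\infty\Big[{\rm Tr}(\Gamma_j\tilde g_{Nj})-\Gamma^{\rm s}_j\tilde g^{\rm s}_{Nj}\Big].
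\label{line}
\end{equation}
Here $\Gamma_j=\tau\,{\rm diag}_\mu[(-1)^{j+\mu}\Lambda_{j+p\mu,\mu}]$. The singlet quantities are scalars: $\Gamma_j^{\rm s}=(-1)^j\tau\Lambda_{j0}$, and $g^{\rm s}$ is given by Eq.~(\ref{cf}) with $A_j=\tau(1/\tau_\phi+K_{j0})$. Equation~(\ref{line}) holds for arbitrary $\gamma$, $w(\theta)$, $\Omega\tau$, and $b$.

As a check, take $\beta=\Omega=0$ and isotropic scattering. Then $\Gamma^{\rm s}_0=1$, $\Gamma^{\rm s}_{\pm1}=1/2$, and the triplet is three times the singlet. Let $P_N$ and $-iQ_N$ be the elements of the inverse operator at $z=0$ that connect level $N$ to the levels $N$ and $N+1$, with $Q_{-1}=0$. Summing the geometric series in $W$ gives
\[
\delta\sigma=-G_0b\sum_N\frac{P_N^3-\frac12(Q_N^2+Q_{N-1}^2)P_N}{1-P_N}.
\]
This is the known result including the nonbackscattering part [Eqs.~(21) and (22) of Ref.~\onlinecite{Golub}].

\subsection{Upper limit on the antilocalization}
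\label{sec:ceiling}

We now put $B=0$, allow any ${\bf\Omega}(\varphi)$, and ask how long the doubled prefactor can survive. Define
\begin{equation}
\frac1{\tau_*}=\min_{m\ {\rm odd},\ \mu}K_{m\mu}.
\label{taustar}
\end{equation}
This time does not depend on the mixing, and $\tau_*\ge\tau$ because $K_{10}=1/\tau$. We shall prove that for $t_0\ge\tau$
\begin{equation}
\int_{t_0}^\infty[\alpha_3(t)]_-\frac{dt}{t}\le\frac{3(\tau+\tau_*)}{t_0}\Big[1+O\Big(\frac{\tau}{t_0}\Big)\Big],
\label{tail}
\end{equation}
where $[x]_-=\max(-x,0)$. The reason is that antilocalization in the triplet is carried by odd harmonics. These are damped by collisions, and the precession, being unitary, cannot undo the damping.

\emph{Removal of paths with few collisions.} Let $X_n$ be the term of $X$ with $n$ collisions, and let $\tilde X=\sum_{n\ge4}X_n$. All spin rotations are unitary, so the norm of the kernel of $X_n$ is at most the corresponding singlet kernel. The latter is a classical probability density.

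Three flights in uniformly random directions, with total duration $t$, produce the density $1/2\pi v^2$ inside the circle $r<vt$. Indeed, the Fourier-Laplace transform of this density is $(z^2+v^2q^2)^{-3/2}$. Since $w$ is bounded, a term with three or more integrated flight directions has a bounded kernel. This applies to $WX_3$. It also applies to $\tilde X(t)=\int_0^tX(t-t')WX_3(t')dt'$, because classical evolution does not increase the maximum of a density.

A factor $X_n(t)$ with $n\le3$ has a total weight bounded by $e^{-t/\tau_0}$ times a polynomial in $t$, independently of ${\bf\Omega}$. We denote by $\epsilon(t)$ any function obeying such a bound. Splitting $X(2t)=X(t)X(t)$ in Eq.~(\ref{running}), we obtain
\begin{equation}
\alpha_3(2t)=4\pi l^2t\,\big\{{\rm tr}[P\Lambda\tilde X(t)\tilde X(t)]+\epsilon\big\}.
\label{split}
\end{equation}

\emph{Sum of squares.} The Hermitian operator $H$ anticommutes with $P$, while $K$, $W$, and $\Lambda$ commute with $P$. Hence $P\tilde XP=\tilde X^\dagger$. By cyclicity of the trace,
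\begin{equation}
{\rm tr}(P\Lambda\tilde X\tilde X)={\rm tr}(P\tilde X^\dagger\Lambda\tilde X)=\sum_{\eta,\eta'}(-1)^{m'}\Lambda_\eta\,x_{\eta\eta'}.
\label{squares}
\end{equation}
Here $\eta=(m,\mu)$, $\eta'=(m',\mu')$, and
\[
x_{\eta\eta'}=\int\frac{d^2q}{(2\pi)^2}\,|\tilde X_{\eta\eta'}({\bf q},t)|^2\ge0 .
\]
Equation~(\ref{KL}) shows that $\Lambda_\eta\ge-K_\eta$ and $|\Lambda_\eta|\le1/\tau$. We use the first inequality for even $m'$. For odd $m'$ we use the second, together with $\tau_*K_{\eta'}\ge1$. In both cases
\begin{equation}
(-1)^{m'}\Lambda_\eta\ge-K_\eta-\frac{\tau_*}{\tau}K_{\eta'} .
\label{coef}
\end{equation}

\emph{Decay of the norm.} Let $Z(t)={\rm tr}(\tilde X^\dagger\tilde X)=\sum x_{\eta\eta'}$. The operator $\tilde X$ obeys
\[
\partial_t\tilde X=-L\tilde X+WX_3=-\tilde XL+X_3W .
\]
The operator $H$, and with it all the mixing, drops out of $\partial_tZ$. The two forms of the equation give
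\begin{equation}
-\partial_tZ=2\sum K_\eta x_{\eta\eta'}+\epsilon=2\sum K_{\eta'}x_{\eta\eta'}+\epsilon .
\label{norm}
\end{equation}
Combining Eqs.~(\ref{split})--(\ref{norm}) and using $l^2=2D\tau$, we find
\begin{equation}
[\alpha_3(2t)]_-\le4\pi Dt\,(\tau+\tau_*)(-\partial_tZ+\epsilon).
\label{diffineq}
\end{equation}

The norm $Z$ is at most three times its singlet counterpart. At $t\gg\tau$ the singlet is governed by the ordinary diffusion pole, so that
\[
Z(t)\le\frac{3}{8\pi Dt}\,[1+O(\tau/t)].
\]
Dividing Eq.~(\ref{diffineq}) by $t$ and integrating from $t_0/2$ to infinity proves Eq.~(\ref{tail}).

\emph{Consequences.} The same diffusion pole gives $\alpha_1=1+O(\tau/t)$ at $t\gtrsim\tau$. At shorter times the three-flight density gives $\alpha_1=O(t/\tau)$. The inequality $\chi\ge-1$ means that $-\alpha_3\le\alpha_1$. We use this for $t<\tau_*$ in Eq.~(\ref{running}), and Eq.~(\ref{tail}) with $t_0=\tau_*$ for the rest. For every mixing and every $\tau_\phi\ge\tau$ the result is
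\begin{equation}
\frac{\delta\sigma(0)}{G_0}\le\frac12\ln\frac{\tau_\phi}{\tau}+\frac12\ln\frac{\min(\tau_\phi,\tau_*)}{\tau}+C .
\label{ceiling}
\end{equation}

The temperature slope $\alpha_T=-G_0^{-1}\partial\delta\sigma/\partial\ln\tau_\phi$ equals $\int\alpha(t)e^{-t/\tau_\phi}dt/\tau_\phi$. By Eq.~(\ref{tail}), each interval $(t_0,2t_0)$ contributes $O(\tau_*)$ to $\int[\alpha_3]_-dt$. Summing over such intervals gives, for $\tau_\phi\ge2\tau_*$,
\begin{equation}
\alpha_T\ge-\frac12-C\,\frac{\tau_*}{\tau_\phi}\ln\frac{\tau_\phi}{\tau_*}.
\label{slope}
\end{equation}

The time $\tau_*$ is easily found. From $o\,e^{-i\theta/2}=\cos\frac\theta2-ic\sin\frac\theta2$ one obtains $K_{11}=2c^2\langle w_0\sin^2\frac\theta2\rangle$. This harmonic gives the minimum both for white noise and for small-angle scattering (Sec.~\ref{sec:smooth}), and
\begin{equation}
\frac{\tau_*}{\tau}=\frac{1+3c^2}{4c^2}\ \ \text{(white noise)},\qquad\frac{\tau_*}{\tau}=\frac1{c^2}\ \ \text{(smooth)} .
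\label{values}
\end{equation}
For general $w_0$, an odd $K_{m\mu}$ vanishes only if $o\,e^{\mp im\theta/2}$ is real for all $\theta$, which requires $c=0$. Also, $K_{m\mu}\to1/\tau_0$ at large $|m|$. Hence $\tau_*$ is finite unless ${\cal M}+{\cal B}k_F^2=0$. Only at that density, which exists only for the inverted spectrum, can a prefactor below $-1/2$ persist as $\tau_\phi\to\infty$.

\emph{The limit is attained.} Take BIA mixing with $|c|\ll1$ and $\Omega\tau\ll1$. Only the sites $j=0$ in Eq.~(\ref{cf}) are slow. To leading order $A_{\pm1}=1$, so that $\Sigma^-+\Sigma^+=b(N+\frac12)$. Furthermore,
\[
A_0=\tau(1/\tau_\phi+\hat S_z^2/\tau_*+i\Omega\hat S_x),\qquad\Gamma_0=1-2\hat S_z^2 .
\]
In Cartesian components the $x$ mode decouples and the $y,z$ modes form a $2\times2$ block. Exponentiating gives, for $t\gg\tau$,
\begin{equation}
\alpha(t)=-\frac{1+e^{-t/\tau_*}}{2}+e^{-t/2\tau_*}\frac{\sinh\lambda t}{2\lambda\tau_*},
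\label{cross}
\end{equation}
where $\lambda^2=1/4\tau_*^2-\Omega^2$. For $\Omega\ge1/\tau_*$ the last term changes $\delta\sigma$ by less than $G_0$, and Eq.~(\ref{ceiling}) becomes an equality up to the constant.

This special case agrees with Eq.~(35) of Ref.~\onlinecite{OGM}. What Eq.~(\ref{ceiling}) adds is that no mixing, of any strength or angular dependence, gives a larger logarithm, for any Berry phase and disorder.

\subsection{Limit on the fitted dephasing time}
\label{sec:fit}

By Eq.~(\ref{loops}), the magnetoconductivity $\Delta\sigma=\delta\sigma(B)-\delta\sigma(0)$ equals $G_0\int d{\cal P}\,\chi\,[1-\cos(2eBS)]$. Since $d{\cal P}\ge0$ and $|\chi|\le1$, at every field
\begin{equation}
|\Delta\sigma(B)|\le\Delta\sigma_0(B).
\label{env}
\end{equation}
Here $\Delta\sigma_0$ is the same integral with $\chi=1$. It is the ordinary weak localization magnetoconductivity for the given $w(\theta)$ and $\tau_\phi$. The argument is unchanged if $e^{-t/\tau_\phi}$ is replaced by any positive, spin-independent dephasing factor.

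Equality occurs with both signs. For $\beta=\Omega=0$ one has $\chi=1$. For $c=0$ with BIA mixing of any strength, $e^{i\beta\sigma_z}=\pm e^{i\theta\sigma_z/2}$, and the product (\ref{U}) telescopes:
\[
U=\pm e^{i(\varphi_1+\pi)\sigma_z/2}\,e^{-i\Omega t\sigma_x/2}\,e^{-i\varphi_1\sigma_z/2}.
\]
This matrix is traceless, so $U^2=-1$ and $\chi=-1$ for every path.

For $\tau_\phi\gg\tau$ and $b\ll1$ one has\cite{HLN} $\Delta\sigma_0=G_0F(4|e|BD\tau_\phi)$, where
\[
F(x)=\psi(1/2+1/x)+\ln x ,
\]
$\psi$ is the digamma function, and $F\simeq x^2/24$ at small $x$. Suppose that the low-field curve is described by $\alpha G_0F(4|e|BD\tau_\phi^{\rm fit})$. Then Eq.~(\ref{env}) gives
\begin{equation}
\tau_\phi^{\rm fit}\le\frac{\tau_\phi}{\sqrt{|\alpha|}} .
\label{fit}
\end{equation}
Neither the Berry phase nor the mixing enters this inequality.

\subsection{Smooth disorder}
\label{sec:smooth}

Let $k_F\xi\to\infty$ at fixed $\tau$, with the conditions (\ref{valid}) maintained. All scattering angles, including $\theta_s$, become small, and $2\beta=\gamma\theta/\pi+O(\theta^3)$. Equation~(\ref{KL}) reduces to
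\begin{equation}
\tau K_{m\mu}=(m-\mu\gamma/\pi)^2,\qquad\tau\Lambda_{m\mu}=1 .
\end{equation}
The line shape then depends on the band and the disorder only through $\gamma$, ${\bf\Omega}\tau$, $\tau/\tau_\phi$, and $b$.

For ${\bf\Omega}=0$, Eq.~(\ref{U}) gives $\chi=\cos[2\sum_j\beta(\theta_j)]$. The relation between the Berry phase and the turning angle of a path was used for ballistic holes in Ref.~\onlinecite{Krueckl11}. In our case the turning angle is quantized. By the definition of $\theta_s$, $\sum_j\theta_j=h\pi$ with $h$ odd, and therefore
\[
\chi=\cos h\gamma+O\Big(\sum_j|\theta_j|^3\Big).
\]
The sum $\sum_j\theta_j^2$ stays of order $t/\tau$, so the error vanishes together with the typical angle. In the same limit $|o|\to1$, and $d{\cal P}$ ceases to depend on $\gamma$. Thus $\delta\sigma=\sum_{h\ {\rm odd}}C_h\cos h\gamma$ with coefficients independent of $\gamma$, and
\begin{equation}
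\delta\sigma(B;\pi-\gamma)=-\delta\sigma(B;\gamma)=-\delta\sigma(B;-\gamma).
\label{dual}
\end{equation}

Localization and antilocalization are exact mirror images, in the ballistic regime as well as in the diffusive one. At $\gamma=\pi/2$ and $3\pi/2$, that is, at $|c|=1/2$, the whole correction vanishes for all $B$ and $\tau_\phi$. Any interference signal at such a density is due to block mixing or to large-angle scattering.

\subsection{Comparison with experiment}
\label{sec:exp}

We use the parameters adopted in Ref.~\onlinecite{Minkov12}: ${\cal M}=-20$~meV, ${\cal A}=380$~meV\,nm, and ${\cal B}=850$~meV\,nm$^2$. The condition $c=0$ is then met at $n\simeq3.7\times10^{11}$~cm$^{-2}$, above the range $(0.3$--$1.5)\times10^{11}$~cm$^{-2}$ analyzed there. The point $|c|=1/2$ lies inside this range, at $n\simeq0.8\times10^{11}$~cm$^{-2}$.

Consider first the prefactor. Its temperature dependence was shown for $n=5.8\times10^{10}$~cm$^{-2}$, where $c^2\simeq0.35$. Equation~(\ref{values}) gives $\tau_*\simeq1.5\tau$ for white noise and $2.8\tau$ for smooth disorder, whereas $\tau_\phi\simeq50\tau$ at $1.35$~K. The second term of Eq.~(\ref{ceiling}) is then only about $0.5$ or less, and it does not grow on cooling. Within our model, no choice of mixing produces a doubled logarithm at this density.

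This conclusion concerns the logarithm. A prefactor fitted over a finite field range also reflects the line shape, and should be compared with Eq.~(\ref{line}). The conclusion also requires $\Omega\xi/v\ll1$. For larger splitting, the momentum mismatch suppresses scattering between the split branches, and Eq.~(\ref{ceiling}) does not apply.

Consider next the dephasing time. At $\sigma=9.75\,G_0$ the low-field fit gave $\alpha=-0.33$, so Eq.~(\ref{fit}) allows an overestimate by a factor of at most $1.74$. The constraint is not confined to $B\to0$. At $4|e|BD\tau_\phi^{\rm fit}=5$ the fitted curve has the magnitude $0.33F(5)G_0\simeq0.13\,G_0$. If the true time were five times shorter, Eq.~(\ref{env}) would allow only $F(1)G_0\simeq0.036\,G_0$.

Hence, at leading order, the peculiar line shape of a homogeneous HgTe well cannot produce the observed fivefold to tenfold excess. The corrections of relative order $G_0/\sigma$, which we neglect, were estimated at about 20\% at this conductivity.\cite{Minkov12} We have not identified the actual cause of the anomaly. It has to be sought in the dephasing itself or in effects outside the model, such as inhomogeneity.

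\section{Conclusion}

We have derived the interference magnetoconductivity of a HgTe quantum well for arbitrary Berry phase, scattering anisotropy, $\Omega\tau$, and $B/B_{tr}$. For any block mixing, the doubled antilocalization logarithm is cut off no later than the time $\tau_*$, and mixing by bulk inversion asymmetry reaches this limit. The magnetoconductivity is bounded by that of ordinary weak localization, so the standard fit overestimates the dephasing time by at most $|\alpha|^{-1/2}$. Within the model, this rules out the line shape as the origin of the long dephasing times found in inverted wells. For smooth disorder and unmixed blocks the correction is odd under $\gamma\to\pi-\gamma$ and vanishes identically at $\gamma=\pi/2$ and $3\pi/2$.

\end{document}
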